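\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\K}{{\bf K}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\OO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{\bf Virasoro character identities and\\ the ideal of theta relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

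\begin{document}
\maketitle

\begin{abstract}
The ideal of all polynomial identities between the theta functions $\theta_{\ell,k}$, of all levels, is shown to be generated by three classical families: Schr\"oter's quadratic relations, the quadratic relations which express the equality of Artin $L$-functions of two imaginary quadratic fields, and cubic relations coming from Siegel's formula. The cubic relations cannot be omitted, and a criterion on constant terms decides exactly when they are needed. They are never needed for minimal Virasoro characters. Every polynomial identity between such characters, whatever its degree and levels, is therefore a consequence of the two quadratic families.
\end{abstract}

\section{Introduction}

The characters of the minimal models of the Virasoro algebra satisfy many polynomial identities. Taormina \cite{Ta} found, for example, that the Ising characters are $2\times2$ determinants of tricritical Ising characters. After multiplication by Dedekind's $\eta$, each minimal character is a difference of two of the functions
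\begin{equation}\label{unary}
\theta_{\ell,k}=\sum_{j\in\Z}q^{k(j+\ell/2k)^2},\qquad k\ge1,\ \ell\in\Z,
\end{equation}
and so is $\eta$ itself. Such identities are thus homogeneous relations between the $\theta_{\ell,k}$.

Taormina and Wilson \cite{TW} looked for the structure behind the identities of \cite{Ta}, and proved them from two ingredients. The first is the rearrangement of a sum over a plane lattice. The second is a coincidence $L(s,\Lambda)=L(s,\Lambda')$ between the $L$-functions of ray class characters of two different imaginary quadratic fields, a phenomenon which goes back to Hecke \cite{He} (see also \cite{Ko}). They proposed this as a framework for finding further identities. It is natural to ask how many identities the framework misses.

We prove that it misses none, in any degree. More generally, we find generators for the ideal of all identities between the functions (\ref{unary}). We call the two ingredients above the Schr\"oter relations (S) and the Hecke relations (H). Both are quadratic. A third family (M) consists of equalities between genus averages of ternary forms, given by Siegel's formula, and is cubic. Our main result, Theorem \ref{main}, is the following.
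\begin{quote}\em
Every polynomial identity between the $\theta_{\ell,k}$ lies in the ideal generated by {\rm(S)}, {\rm(H)} and {\rm(M)}. It lies in the ideal generated by {\rm(S)} and {\rm(H)} if and only if, for each rational equivalence class of quadratic forms, the terms belonging to that class add up to a cusp form.
\end{quote}
The last condition always holds for identities between minimal Virasoro characters.

There is a large literature on formulae which produce theta identities. It includes Schr\"oter's formula and its extensions \cite{Cao,CMW}, and the general formula of Chen, Zhou and Zhu \cite{CZZ}. Mumford \cite{Mu} showed that Riemann's relations describe the moduli spaces embedded by theta constants, which is a statement about a scheme and not about its homogeneous ideal. To our knowledge, generators for the ideal of all identities between the functions (\ref{unary}) have not been determined before. One difficulty is that some identities have deep arithmetic causes. Ternary theta series satisfy linear relations caused by the vanishing of central $L$-values, for instance by elliptic curves of rank two \cite{Gr,Wa}. Our theorem shows that these too follow from identities in weight one.

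The proof does not reduce an identity inside a fixed quadratic space. Instead we use (H) to move it to a space of another determinant. To two spaces $V$ and $V'$ we attach a quadratic character $\xi$ of the orthogonal group of $V$. An automorphic representation $\sigma$ of that group contributes to the theta series of $V$, and we show that its contribution can be moved to $V'$ when $\sigma\xi$ has a non-zero period over the orthogonal group of a plane. This is governed by a value of $L(s,\sigma\xi)$. The same value turns out to guarantee that the contribution satisfies no further relation once it has reached $V'$. We rely on published theorems on the theta correspondence, which are stated in subsection 3.2.

Section 2 defines the three families and states the theorem. Section 3 translates the problem into representation theory. Section 4 contains the passage from one space to another and its consequences. In Section 5 we complete the proof and apply the theorem to Virasoro characters.

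\section{The algebra of coset theta functions}

\subsection{The Schr\"oter relations}

By a {\em space} we mean a positive definite quadratic space $(V,Q)$ over $\Q$. We write $\langle a_1,\dots,a_n\rangle$ for the diagonal form, $d(V)=a_1\cdots a_n$ for its determinant modulo squares, and $h_p(V)=\prod_{i<j}(a_i,a_j)_p$ for its Hasse invariant. We put $V_p=V\otimes\Q_p$, and write $\hat V$ for the tensor product of $V$ with the finite adeles. The reflection in a vector $x$ is $r_x$.

Let $\cS(V)$ be the complex span of the characteristic functions of cosets of lattices in $V$. It is also the space of locally constant, compactly supported functions on $\hat V$. Put
$$\theta(\varphi)=\sum_{x\in V}\varphi(x)q^{Q(x)},\qquad q^t=e^{2\pi it\tau}.$$
This depends only on the class $[\varphi]$ of $\varphi$ in the coinvariants
$$M_V=\cS(V)/\langle \gamma\varphi-\varphi\mid\gamma\in\OO(V)\rangle$$
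of the group of rational isometries. Orthogonal sum makes $B=\bigoplus_VM_V$ a commutative algebra. Here $V$ runs over isometry classes, and $B$ is graded by dimension. The map $\theta$ is an algebra homomorphism.

In degree one, $\theta$ identifies $B_1$ with the span $W$ of the functions (\ref{unary}). Indeed, the coefficients of the positive powers of $q$ determine an even periodic function on each line $\langle a\rangle$. Our object of study is
$$\cI=\ker\big(\Sym W\longrightarrow\{\hbox{functions of }\tau\}\big).$$
This ideal is homogeneous, because modular forms of different weights are linearly independent. A product of elements of $M_{\langle a_1\rangle},\dots,M_{\langle a_n\rangle}$ is said to belong to $\langle a_1,\dots,a_n\rangle$. In this way every $P\in\Sym W$ is a sum $\sum_VP_V$.

A {\em frame} $F$ of $V$ is a decomposition into orthogonal lines. It writes $\cS(V)$ as a tensor product, and so gives a map $j_F:\cS(V)\to\Sym^nW$, where $n=\dim V$. The {\em Schr\"oter relations} are the elements
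\begin{equation}
j_F(\varphi)-j_{F'}(\varphi),\qquad F,F'\hbox{ frames of a plane }K,\quad\varphi\in\cS(K).\tag{S}
\end{equation}
The next lemma is a version of Witt's chain equivalence.

\begin{Lemma}\label{frames}
The algebra $B$ is the quotient of $\Sym W$ by the ideal generated by {\rm(S)}.
\end{Lemma}
\begin{pf}
Any two frames $F,F'$ of $V$ are joined by moves which change only two lines. To see this, let $x$ span a line of $F'$. If $x$ has two non-zero components $x_1,x_2$ in $F$, replace their lines by the line of $x_1+x_2$ and its complement in their plane. After finitely many moves the line of $x$ lies in $F$, and we continue in $x^\perp$. Hence $j_F$ is independent of $F$ modulo (S). It is then $\OO(V)$-invariant, and defines an inverse to the natural map.
\end{pf}

\subsection{Constant terms and the Siegel relations}

Let $G$ be the metaplectic double cover of $\mathrm{SL}_2$ over the finite adeles, and $G_p$ its local version. Through the Weil representation, $G$ acts on each $\cS(V)$, commuting with the linear action of $\OO(\hat V)$. It acts on $B$ by algebra automorphisms, and $\theta$ is a $G$-map from $B_n$ to the congruence modular forms of weight $n/2$.

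The constant terms of $\theta(\varphi)$ at the cusps are recorded by the function $\Phi_\varphi(g)=(g\varphi)(0)$ on $G$. These functions form a space $R(V)=\bigotimes'_pR(V_p)$. Let $M^0_V$ be the kernel of $\Phi:M_V\to R(V)$, that is, the set of elements whose theta series is a cusp form. Since $\Phi$ is multiplicative, $B^0=\bigoplus M_V^0$ is an ideal of $B$.

Write $[\OO(V)]$ for the compact space $\OO(V)\backslash\OO(\hat V)$, with its invariant probability measure. Let $\cA(V)$ be the space of locally constant functions on it. For $f\in\cA(V)$ put
\begin{equation}\label{bracket}
[f,\varphi]=\int_{[\OO(V)]}f(h)\,[h\varphi]\,dh\ \in M_V .
\end{equation}
The integral is a finite sum, and $[hf,h\varphi]=[f,\varphi]$. Every class $[\varphi]$ is of this form, with $f$ of integral one and supported near the identity. By a theorem of Rallis \cite{Ra2,MVW}, $M_V^0$ is spanned by the differences $[h\varphi]-[\varphi]$ with $h\in\OO(\hat V)$. Therefore
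\begin{equation}\label{meanzero}
M^0_V=\hbox{span of the }[f,\varphi]\hbox{ with }\textstyle\int f=0 .
\end{equation}

The element $[1,\varphi]$ is the genus average of $\varphi$. By the Siegel--Weil formula its theta series depends only on $\Phi_\varphi$. This consequence is Kudla's matching principle \cite[\S4]{Ku2}. So $\theta$ kills the {\em Siegel relations}
\begin{equation}
[1,\varphi]-[1,\varphi'],\qquad\varphi\in\cS(V),\ \varphi'\in\cS(V'),\quad \dim V=\dim V'=3,\quad\Phi_\varphi=\Phi_{\varphi'}.\tag{M}
\end{equation}

\subsection{The Hecke relations}

Every plane has the form $(\K,c\cN)$, where $\K$ is an imaginary quadratic field, $\cN$ is its norm and $c\in\Q_{>0}$. Write $[\varphi,c]\in B_2$ for the class of $\varphi$ on this plane. For a finite idele $z$, let $\cN(z)$ be the norm of the ideal which it generates. For a ray class character $\Lambda$, regarded as a character of the compact group $\hat\K^\times/\K^\times$, put
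$$[\varphi,c]_\Lambda=\int_{\hat\K^\times/\K^\times}\Lambda(z)\,[\varphi(z\,\cdot),c\cN(z)]\,dz .$$
Then $[\varphi,c]$ is the finite sum $\sum_\Lambda[\varphi,c]_\Lambda$, and
\begin{equation}\label{equiv}
[\varphi(z\,\cdot),c\cN(z)]_\Lambda=\Lambda(z)^{-1}[\varphi,c]_\Lambda .
\end{equation}
Let $\varphi_\Lambda$ be the following product over the primes of $\K$. Its factor is the characteristic function of the integers where $\Lambda$ is unramified. Elsewhere it is $\Lambda^{-1}$ on the units and zero off them. Every function which transforms by $\Lambda^{-1}$ under the unit ideles is a combination of the $\varphi_\Lambda(z\,\cdot)$. So by (\ref{equiv}), each $[\varphi,c]_\Lambda$ is a combination of the elements $[\varphi_\Lambda,a]_\Lambda$, $a\in\Q_{>0}$. On unfolding the integral, we find that a positive multiple $e(\Lambda,a)$ of $[\varphi_\Lambda,a]_\Lambda$ has theta series
$$\theta(e(\Lambda,a))=\hbox{constant}+\sum_{\mathfrak a}\Lambda(\mathfrak a)q^{a\cN(\mathfrak a)} .$$
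The sum is over integral ideals prime to the conductor. The {\em Hecke relations} are
\begin{equation}
e(\Lambda,a)-e(\Lambda',a),\qquad L(s,\Lambda)=L(s,\Lambda'),\tag{H}
\end{equation}
where $\Lambda$ and $\Lambda'$ belong to different imaginary quadratic fields. The relations of \cite[Theorem 4.3]{TW} come from these by finite Fourier inversion. The next lemma is essentially classical.

\begin{Lemma}\label{two}
The relations {\rm(H)} lie in $B^0$, and they span the kernel of $\theta$ on $B_2$.
\end{Lemma}
\begin{pf}
Equality of the $L$-functions means that the induced Galois representations are isomorphic. If $\Lambda$ equals its conjugate $\Lambda^c$, then $\Ind\Lambda$ is a sum of two characters whose ratio determines $\K$. So in (H) we have $\Lambda\ne\Lambda^c$. Then $\Lambda(u)\ne1$ for some $u=z/\bar z$, and $u$ is an adelic isometry. By (\ref{equiv}), $e(\Lambda,a)\in B^0$, and likewise for $\Lambda'$. In particular $\theta$ kills (H).

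The $e(\Lambda,a)$ span $B_2$, and $e(\Lambda,a)=e(\Lambda^c,a)$ because conjugation is an isometry. Two characters of one field with the same $L$-function are equal or conjugate. Finally, the series belonging to distinct pairs $(L(s,\Lambda),a)$ are linearly independent. Hecke operators separate different $L$-functions, and for a given $L$-function the first positive exponent is $a$.
\end{pf}

\subsection{The main theorem}

Using any frames, we regard (H) and (M) as elements of $\Sym W$. By Lemma \ref{frames} the choice does not matter modulo (S).

\begin{Theorem}\label{main}
{\rm(i)} An identity $P=\sum_VP_V\in\cI$ lies in the ideal generated by {\rm(S)} and {\rm(H)} if and only if the value of every $P_V$ is a cusp form.

{\rm(ii)} The ideal $\cI$ is generated by {\rm(S)}, {\rm(H)} and {\rm(M)}. It is not generated by its quadratic elements.
\end{Theorem}

Let $A$ be the quotient of $B$ by the ideal generated by (H). By Lemma \ref{two}, $G$ acts on $A$, and $\theta$ is injective on $A_n$ for $n\le2$. Let $A^0_V$ be the image of $M^0_V$ in $A$, and let $A^0_n$ be the sum of the $A_V^0$ with $\dim V=n$. Our main task is to prove that $\theta$ is injective on $A^0_n$. {\em In Sections 3 and 4, the spaces $V$, $V'$, $V_1$, $V_2$ have a fixed dimension $n\ge3$, and $s_0=n/2-1$.}

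\section{From coset theta functions to representations}

\subsection{The modules $E(\sigma)$}

The $\OO(\hat V)$-module $\cA(V)$ is admissible and is a direct sum of irreducible unitary representations $\sigma=\bigotimes'\sigma_p$. These are the automorphic representations of $\OO(V)$ which are trivial at infinity. They are cuspidal, since $V$ is anisotropic. A {\em copy} of $\sigma$ is a submodule of $\cA(V)$ isomorphic to $\sigma$. Put
$$\Theta(\sigma_p)=(\sigma_p\otimes\cS(V_p))_{\OO(V_p)} .$$
Let $E(\sigma)\subset A$ be spanned by the images of the $[f,\varphi]$ with $f\in\sigma$. As a $G$-module it is a quotient of $\bigotimes'\Theta(\sigma_p)$. Call $\sigma$ {\em relevant} if $\sigma\ne1$ and all $\Theta(\sigma_p)$ are non-zero. By (\ref{meanzero}),
\begin{equation}\label{decomp}
A^0_V=\sum_{\sigma\subset\cA(V)\ {\rm relevant}}E(\sigma).
\end{equation}

Call an irreducible $\sigma\subset\cA(V)$ {\em $r$-distinguished} if $\int_{[\OO(U^\perp)]}f\ne0$ for some $f\in\sigma$ and some subspace $U\subset V$ of dimension $r$. The restrictions of the functions in $\sigma$ to $[\OO(U^\perp)]$ then include the constants. So the property persists when $U$ is enlarged.

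The Fourier coefficients of the global theta lift of $\sigma$ to genus $r$ are integrals of such periods with $\dim U\le r$. Hence $\sigma$ is $r$-distinguished if that lift is non-zero. Also,
\begin{equation}\label{onedist}
\hbox{if $\sigma$ is $1$-distinguished, then }\theta(E(\sigma))\ne0 .
\end{equation}
Indeed, let $t=Q(x)>0$. The coefficient of $q^t$ in $\theta([f,\varphi])$ is a positive multiple of the integral of $\varphi(h^{-1}x)\int_{[\OO(x^\perp)]}f(kh)\,dk$ over the closed orbit $\{Q=t\}\subset\hat V$. On that orbit $\varphi$ is an arbitrary test function.

\subsection{Results on the theta correspondence}

We use the following known results. In the first three, $\sigma_p$ is any irreducible smooth representation of $\OO(V_p)$. Such a representation is self-dual \cite{MVW}.

\medskip\noindent{\bf(T1)} {\em Howe duality} \cite{Ku1,MVW,GT}. The $G_p$-module $\Theta(\sigma_p)$ has finite length. If non-zero, it has a unique maximal submodule, and the irreducible quotient $\pi(\sigma_p)$ determines $\sigma_p$. In particular, all its constituents have the same cuspidal support. For relevant $\sigma$ we put $\pi(\sigma)=\bigotimes'\pi(\sigma_p)$.

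\medskip\noindent{\bf(T2)} {\em Conservation} \cite{SZ}. There is an integer $r(\sigma_p)$ such that $\sigma_p$ is a quotient of $\cS(V_p^r)$ exactly when $r\ge r(\sigma_p)$, and
$$r(\sigma_p)+r(\sigma_p\otimes\det)=n .$$
In the other direction, consider the two Witt towers over $\Q_p$ with a given parity of dimension and a given discriminant. An irreducible representation of $G_p$ of that parity occurs in each tower from some dimension onwards, and these two dimensions add up to $8$. In particular, it occurs for at most one ternary space of each determinant.

\medskip\noindent{\bf(T3)} {\em Satake parameters} \cite{Ra1,Ku1,MVW}. Let $p$ be odd, $V_p$ unimodular and $\sigma_p$ unramified, with $\Theta(\sigma_p)\ne0$. Then $\pi(\sigma_p)$ is unramified, and the multiset defining the standard $L$-factor of $\sigma_p$ is
\begin{equation}\label{satake}
\Sat(\sigma_p)=\Big(\frac{d(V)}p\Big)X\ \cup\ \{p^{s_0-i}\mid1\le i\le n-3\}.
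\end{equation}
Here $X$ depends only on $n$ and the cuspidal support of $\pi(\sigma_p)$. It has the form $\{\alpha,\alpha^{-1}\}$ for $n$ odd, and $\{\alpha,\alpha^{-1},\epsilon\}$ with $\epsilon=\pm1$ for $n$ even.

\medskip\noindent{\bf(T4)} {\em Non-vanishing of lifts} \cite{Ya,GQT}. Let $\sigma\subset\cA(V)$ be irreducible. Its partial standard $L$-function $L^S(s,\sigma)$ is meromorphic.
\begin{itemize}
\item[(a)] Suppose that $r(\sigma_p)\le n-2$ for all $p$, and that $L^S(s,\sigma)$ has no zero at $s_0$. Then $\sigma$ is $(n-2)$-distinguished.
\item[(b)] Suppose that $n\ge4$, that $r(\sigma_p)\le1$ for all $p$, and that $L^S(s,\sigma)$ has a pole at $s_0$. Then $\sigma$ is $1$-distinguished.
\end{itemize}
These are the local-global criteria for the lifts to genus $n-2$ and genus $1$; for (b) see also \cite{GJS}. The cited criteria use the complete $L$-function and assume that the lifts to lower genus vanish. They imply the form above, because local $L$-factors have no zeros, and because a non-zero lift to a lower genus already gives the conclusion. The trivial representation at infinity occurs in every genus.

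\medskip\noindent{\bf(T5)} {\em Strong approximation}. Suppose that $V_p$ is isotropic and that $\sigma_p$ has a non-zero vector fixed by $\mathrm{Spin}(V_p)$. Then $\sigma\subset\cA(V)$ is a character. Every character in $\cA(V)$ has the form $\sigma_p(r_x)=\varepsilon_p\chi_p(Q(x))$, with signs $\varepsilon_p$ and a Dirichlet character $\chi$ of order at most two. We say that $\sigma$ lies {\em over} $\chi$.

\medskip\noindent{\bf(T6)} {\em Ternary spaces} \cite{Wa}; see also \cite{GS}. Let $n=3$, and let $\sigma$ not be a character. Its restriction to $\SO(V)$ corresponds to a cuspidal representation $\Pi$ of $\mathrm{PGL}_2$ of weight two, with the same partial $L$-function. We have $r(\sigma_p)\le1$ if and only if
$$\sigma_p(-1)=\pm\varepsilon(\tfrac12,\Pi_p),$$
with the sign $+$ exactly when $V_p$ is isotropic. The product of the right hand sides over the finite primes is the root number $\varepsilon(\frac12,\Pi)$. If this root number is $1$, then $L(\frac12,\Pi\otimes\chi)\ne0$ for some even quadratic character $\chi$.

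\medskip
The {\em type} of a relevant $\sigma$ is the family of the cuspidal supports of the $\pi(\sigma_p)$. Group the modules $E(\sigma)$, for all $V$, according to type. By (T1), the sums of the different groups are independent in $A_n^0$. So whenever $E(\sigma)\subset A^0_{V'}$, the module $E(\sigma)$ lies in the sum of those $E(\sigma')$, $\sigma'\subset\cA(V')$, which have the type of $\sigma$.

\subsection{A criterion for irreducibility}

In this subsection $V$ is a quadratic space over $\Q_p$, and $\sigma$ is an irreducible representation of $\OO(V)$. The torus of $G_p$ acts on $\cS(V)$ by $\varphi(x)\mapsto\kappa_V(a)|a|^{n/2}\varphi(ax)$. The character $\kappa_V$ is unitary, and depends only on the discriminant and the parity of the dimension. For spaces of equal dimension,
\begin{equation}\label{kappa}
\kappa_{V'}(a)=\kappa_V(a)\,(a,d(V)d(V'))_p .
\end{equation}
Let $I(\kappa_V\mu)$ be the normalised principal series of $G_p$, let $N$ be the upper unipotent subgroup, and let $\Hy$ be the hyperbolic plane.

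\begin{Lemma}\label{irred}
Suppose that $\Theta(\sigma)$ has length at least two. Then $\pi(\sigma)$ is a constituent of $I(\kappa_V|\cdot|^s)$ for some real $s$. If $n=3$, then moreover $V$ is isotropic and $\sigma=1$.
\end{Lemma}
\begin{pf}
If $V$ is anisotropic then $\Theta(\sigma)$ is unitary, and if $\pi(\sigma)$ is supercuspidal then it splits off. Both contradict (T1). So $V=\Hy\oplus V_0$, and $\pi(\sigma)$ is a constituent of some $I(\kappa_V\mu)$. Every constituent of $\Theta(\sigma)$ has a non-zero Jacquet module. Since $\Theta(1)=R(V)\subset I(\kappa_V|\cdot|^{s_0})$, we may assume $\sigma\ne1$.

The stabiliser of an isotropic line in $\OO(V)$ has Levi factor $\Q_p^\times\times\OO(V_0)$. Let $J(\mu)$ be obtained from $\mu\otimes1$ by normalised induction. For $\rho$ of finite length, let $m(\rho)$ be the number of composition factors of its Jacquet module, for this parabolic subgroup, on which $\OO(V_0)$ acts trivially.

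We have $\cS(V)_N=\cS(X_0)$, where $X_0$ is the cone $Q=0$. As $\sigma\ne1$, the origin contributes nothing to $\Theta(\sigma)_N$. So $\Theta(\sigma)_N$ is a quotient of $(\sigma\otimes\cS(X_0\setminus0))_{\OO(V)}$, which is the space of coinvariants of $\sigma$ under the stabiliser of an isotropic vector. Hence
\begin{equation}\label{jac}
\dim\Theta(\sigma)_N\le m(\sigma).
\end{equation}
The torus of $G_p$ acts on $X_0$ by scaling. A character quotient of $\Theta(\sigma)_N$ therefore gives a non-zero invariant pairing of $\sigma$ with $J(\mu)$ or $J(\mu^{-1})$. By self-duality, $\sigma$ is a constituent of $J(\mu)$.

By the geometric lemma, the Jacquet module of $J(\mu)$ has the pieces $\mu\otimes1$ and $\mu^{-1}\otimes1$. If $V_0$ is isotropic there is a third piece, on which $\OO(V_0)$ acts by its own representation $J(\mu)$. By cuspidal support, that piece has a trivial constituent only if $\mu$ takes positive values. So $m(J(\mu))=2$ if $n=3$, or if $\mu$ is not positive.

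Let $n=3$. By (\ref{jac}), $m(\sigma)=2$ and $\dim\pi(\sigma)_N=1$. So $I(\kappa_V\mu)$ is reducible, which for a genuine principal series means $\mu^2=|\cdot|^{\pm1}$. Then $J(\mu)$ is a reducible principal series of $\mathrm{PGL}_2(\Q_p)\times\{\pm1\}$, and both its constituents have $m=1$. This is a contradiction.

Let $n\ge4$, and suppose that $\mu$ is not positive. We claim that every constituent $\pi'$ of $I(\kappa_V\mu)$ occurs for $V$. If not, then by (T2) it occurs in the other tower in dimension at most $6-n$. The anisotropic kernels of the two towers have dimensions adding up to $4$, and that of $V$ has dimension at most $n-2$. So $\pi'$ occurs for an anisotropic space. The cone of that space is a point, so $\pi'_N$ is a character $\kappa_V|\cdot|^s$ with $s$ real. This contradicts the assumption on $\mu$, and proves the claim.

The constituents of $I(\kappa_V\mu)$ are pairwise non-isomorphic. They are thus of the form $\pi(\sigma_j)$, for distinct non-trivial $\sigma_j$, one of which is $\sigma$. The argument leading to (\ref{jac}) applies to each $\sigma_j$, and gives
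$$2=\sum_j\dim\pi(\sigma_j)_N\le\sum_j\dim\Theta(\sigma_j)_N\le\sum_jm(\sigma_j)\le m(J(\mu))=2 .$$
Hence $\Theta(\sigma)=\pi(\sigma)$, again a contradiction.
\end{pf}

\section{Relations between theta functions of different quadratic spaces}

\subsection{The character of a pair of spaces}

Let $V,V'$ be spaces, put $\delta=d(V)d(V')$, and let $\chi_\delta$ be the even quadratic character attached to $\delta$. Define a character $\xi_p$ of $\OO(V_p)$ by
\begin{equation}\label{xi}
\xi_p(r_y)=h_p(V)\,h_p(V')\,(d(V)Q(y),\delta)_p .
\end{equation}
It is a character of the spinor norm times a power of the determinant, of the kind familiar from the theory of spinor genera \cite{Kn}. It depends only on $V_p$ and $V'_p$. The space $y^\perp\oplus\langle\delta Q(y)\rangle$ has determinant $d(V')$ and Hasse invariant $h_p(V)(d(V)Q(y),\delta)_p$. Therefore
\begin{equation}\label{meaning}
\xi_p(r_y)=1\iff y^\perp\oplus\langle\delta Q(y)\rangle\cong V'_p .
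\end{equation}
By Hilbert reciprocity, $\xi=\xi_{V,V'}=\prod\xi_p$ is a character in $\cA(V)$, lying over $\chi_\delta$.

Conversely, every character in $\cA(V)$ which lies over an even $\chi$ is some $\xi_{V,V'}$. Indeed, (\ref{xi}) prescribes Hasse invariants which satisfy the product formula, and $n\ge3$.

Suppose that $\sigma\subset\cA(V)$ and $\sigma'\subset\cA(V')$ are relevant and have the same type. Twisting by $\xi$ multiplies Satake parameters by $\chi_\delta(p)$. So for large $S$, (\ref{satake}) gives the following identity, which holds Euler factor by Euler factor:
\begin{equation}\label{Lid}
L^S(s,\sigma\xi)\prod_{i=1}^{n-3}\zeta^S(s+s_0-i)=L^S(s,\sigma')\prod_{i=1}^{n-3}L^S(s+s_0-i,\chi_\delta).
\end{equation}

\subsection{Moving from one space to another}

In this subsection $\delta$ is not a square. The next lemma is where the Hecke relations are used.

\begin{Lemma}\label{plane}
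Let $V=K\oplus U$ with $\dim K=2$, and let $\varphi\in\cS(V)$. Then the image in $A$ of $\int_{[\OO(K)]}\xi(k)[k\varphi]\,dk$ lies in $A^0_{V'}$.
\end{Lemma}
\begin{pf}
We may take $\varphi=\varphi_K\otimes\varphi_U$. The element is then $b\cdot[\varphi_U]$, where
$$b=\int_{[\OO(K)]}\xi(k)[k\varphi_K]\,dk\in M_K .$$
Write $K=(\K,c\cN)$. The element $b$ is a combination of similar integrals over $[\SO(K)]$. By (\ref{equiv}), it is a combination of elements $e(\Lambda,a)$ for which $\Lambda$ agrees with $\xi$ on the rotations $z/\bar z$. The spinor norm of $z/\bar z$ is $z\bar z$, so
$$\Lambda/\Lambda^c=\chi_\delta\circ\mathrm{Norm}_{\K/\Q}.$$
This character is non-trivial, since $\chi_\delta$ is even and non-trivial, while the character $\chi_\K$ of $\K$ is odd. Hence $\Ind\Lambda$ is irreducible, and is unchanged by twisting with $\chi_\delta$ or with $\chi_\K$. It is therefore also induced from the imaginary quadratic field with character $\chi_\delta\chi_\K$. By (H) and Lemma \ref{two},
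$$b=\sum_{K'}b_{K'}\quad\hbox{in }A_2,\qquad b_{K'}\in A^0_{K'},$$
where $K'$ runs over the planes of determinant $\delta\,d(K)$.

Suppose that $b_{K'}\ne0$. Then $\theta(b_{K'})$ contains some power $q^t$ with $t>0$. A plane is determined by its determinant and one non-zero value. So no other $\theta(b_{K''})$ contains $q^t$, and $q^t$ occurs in $\theta(b)$. Thus $t=Q(x)$ for some $x\in K$, and
$$\int_{\OO(\hat K)}\xi(k)\varphi_K(k^{-1}x)\,dk\ne0 .$$
Let $y\ne0$ in $K$ be orthogonal to $x$. Multiply $k$ on the left by the reflection $r_y$ at a single prime $p$. This reflection fixes $x$, so we find $\xi_p(r_y)=1$ for every $p$. By (\ref{meaning}) and the Hasse--Minkowski theorem,
$$V'\cong\langle t,\delta Q(y)\rangle\oplus U\cong K'\oplus U .$$
Hence $b_{K'}\cdot[\varphi_U]\in A^0_{V'}$.
\end{pf}

\begin{Proposition}\label{transfer}
Let $\sigma\subset\cA(V)$ be irreducible. If every copy of $\sigma\xi$ is $(n-2)$-distinguished, then $E(\sigma)\subset A^0_{V'}$.
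\end{Proposition}
\begin{pf}
Let $\mathcal C$ be the set of $f\in\cA(V)$ such that the image of $[f,\varphi]$ lies in $A^0_{V'}$ for all $\varphi$. It is a submodule. Take a plane $K\subset V$ and a compact open subgroup $C$ of $\OO(\hat V)$. Let $f_{K,C}$ be the $C$-invariant function such that
$$\int_{[\OO(V)]}f_{K,C}\,F=\int_{[\OO(K)]}\xi F\qquad\hbox{for all $C$-invariant }F .$$
Then $[f_{K,C},\varphi]=\int_{[\OO(K)]}\xi(k)[k\varphi^C]\,dk$, where $\varphi^C$ is the average of $\varphi$ over $C$. So $f_{K,C}\in\mathcal C$ by Lemma \ref{plane}.

It follows that $\xi F$ has zero period over every $[\OO(K)]$ whenever $F$ annihilates $\mathcal C$. By hypothesis, the annihilator of $\mathcal C$ then contains no copy of $\sigma\cong\sigma^\vee$. As $\cA(V)$ is admissible and semisimple, $\mathcal C$ contains $\sigma$.
\end{pf}

\subsection{Choosing the second space when $n\ge4$}

In this subsection $n\ge4$. We first show that almost every determinant satisfies the global condition in (T4a).

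\begin{Lemma}\label{nonvan}
Let $\sigma$ be relevant and not a character. There is a finite set $S_0$ of primes with the following property. For all but finitely many quadratic characters $\chi$, the function $L^S(s,\sigma\otimes\chi)$ has no zero at $s_0$. Here $S$ is any finite set containing $S_0$ and the primes ramified in $\chi$.
\end{Lemma}
\begin{pf}
We claim that there is a constant $C$ such that
\begin{equation}\label{bound}
|\beta|\le Cp^{s_0-1}\qquad\hbox{for all }\beta\in\Sat(\sigma_p)\hbox{ and almost all }p .
\end{equation}

Let $n=4$. Then $\mathrm{Spin}(V)$ is the norm one group of a totally definite quaternion algebra over a real quadratic field or over $\Q\times\Q$. By the Jacquet--Langlands correspondence, on each simple factor $\sigma$ is either trivial or comes from a cusp form of parallel weight two. It is not trivial on the whole group, by (T5). If it were trivial on just one of two factors, every $\beta$ would have modulus $p^{\pm1/2}$. But (\ref{satake}) contains $1$. So $|\beta|=1$, by the Ramanujan bound for these forms \cite{Bl}.

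Let $n\ge5$. For almost all $p$, the space $V_p$ has Witt index at least two. By (T5), $\sigma_p$ has no vector fixed by $\mathrm{Spin}(V_p)$. Oh's theorem \cite[Theorem 1.1]{Oh} then bounds its spherical function by a product of Harish-Chandra functions of $\mathrm{PGL}_2$, one for each root in a strongly orthogonal system. Take the roots $e_1\pm e_2$, and the element $\mathrm{diag}(p,1,\dots,1,p^{-1})$ which defines a $p$-neighbour of a unimodular lattice. The bound is $(2\sqrt p/(p+1))^2\le4/p$. There are at most $2p^{n-2}$ neighbours, and the neighbour operator has eigenvalue $p^{s_0}\sum\beta$. So $|\sum\beta|\le8p^{s_0-1}$. All members of (\ref{satake}), apart from one reciprocal pair, have modulus at most $p^{s_0-1}$. This proves (\ref{bound}).

Choose $S_0$ so that (\ref{bound}) holds, and $p>2C$, outside it. Further Euler factors are then finite and non-zero at $s_0$, so the choice of $S$ is immaterial. For real $u>1$,
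$$\log|L^S(s_0-1+u,\sigma\otimes\chi)|=\sum_{p\notin S_0}\chi(p)b_pp^{-u}+O(1),$$
where the $b_p$ are real, independent of $\chi$, and bounded by $nC$. Put $\lambda=\log\frac1{u-1}$, and let $u\to1$. If there is a zero at $s_0$, the sum is at most $-\lambda+O(1)$. Suppose this happens for distinct characters $\chi_1,\dots,\chi_m$. The Cauchy--Schwarz inequality and Dirichlet's theorem give
$$m\lambda+O(1)\le nC\Big(\sum_pp^{-u}\Big)^{1/2}\Big(\sum_p\Big|\sum_j\chi_j(p)\Big|^2p^{-u}\Big)^{1/2}=(nC\sqrt m+o(1))\lambda .$$
Hence $m\le n^2C^2$.
\end{pf}

We turn to the local conditions. Call an $n$-dimensional space $V'_p$ over $\Q_p$ {\em suitable} for $\sigma_p$ if $r(\sigma_p\xi_p)\le n-2$.

\begin{Lemma}\label{suitable}
Suppose that $\Theta(\sigma_p)\ne0$.

{\rm(i)} The space $V_p$ is suitable. For every determinant, one of the two spaces of that determinant is suitable.

{\rm(ii)} Suppose that $\pi(\sigma_p)$ has a non-zero Whittaker functional of index $t\in\Q_p^\times$. Then $V'_p=\Hy\oplus U$ is suitable whenever $U$ represents $t$ and $d(V'_p)\ne d(V_p)$.

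{\rm(iii)} Let $p$ be odd, $V_p$ unimodular and $\sigma_p$ unramified. Then $V'_p$ is suitable if it is unimodular, or if its determinant has odd valuation.
\end{Lemma}
\begin{pf}
(i) If $V'_p=V_p$ then $\xi_p=1$. Two spaces of equal determinant give characters which differ by $\det$. So by (T2), one of them has $r(\sigma_p\xi_p)\le n/2\le n-2$.

(ii) Since $\delta$ is not a square in $\Q_p$, there are planes of determinant $-\delta$ with either Hasse invariant. So we can write $V_p=K\oplus U$. Take $x\in U$ with $Q(x)=t$. The twisted Jacquet module of $\Theta(\sigma_p)$ of index $t$ is $(\sigma_p)_{\OO(x^\perp)}$. Hence $\sigma_p$ has a non-zero functional invariant under $\OO(x^\perp)$, and in particular under $\OO(K)$.

For $y\ne0$ in $K$, the space $y^\perp$ is the sum of $U$ and a line, and so embeds in $\Hy\oplus U$. By (\ref{meaning}), $\xi_p$ is trivial on $\OO(K)$. So $\sigma_p\xi_p$ also has an $\OO(K)$-invariant functional. The orbit of a basis of $U$ is closed in $V_p^{n-2}$ and has stabiliser $\OO(K)$. Therefore $\sigma_p\xi_p$ is a quotient of $\cS(V_p^{n-2})$.

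(iii) By (T2), it is enough to show that $\sigma_p\xi_p\det$ is not a quotient of $\cS(V_p)$. If it were, there would be a non-zero $\varphi\in\cS(V_p)$ on which the group $\OO(L)$ of a unimodular lattice $L$ acts by $\xi_p\det$. Let $x\in V_p$. The reduction of $L\cap x^\perp$ modulo $p$ carries a form of rank at least $n-2\ge2$. So $Q$ takes values in both square classes of units on $L\cap x^\perp$. By (\ref{xi}), $\xi_p(r_y)=1$ when $Q(y)$ lies in one of these classes at least. For such a $y$ we get $\varphi(x)=\varphi(r_yx)=-\varphi(x)$. So $\varphi=0$, a contradiction.
\end{pf}

\begin{Lemma}\label{global}
For $i=1,2$, let $\sigma_i\subset\cA(V_i)$ be relevant and not a character. Let $S$ be a sufficiently large finite set of primes. For each $p\in S$, let $V'_p$ be suitable for both $\sigma_{1,p}$ and $\sigma_{2,p}$. Then there is a space $V'$ with these completions such that

{\rm(i)} $E(\sigma)\subset A^0_{V'}$ for every copy $\sigma$ of $\sigma_1$ or $\sigma_2$;

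{\rm(ii)} $\theta(E(\sigma'))\ne0$ for every relevant $\sigma'\subset\cA(V')$ of the same type as $\sigma_1$.
\end{Lemma}
\begin{pf}
Let $S$ contain $2$, the sets $S_0$ of Lemma \ref{nonvan}, and the primes where some $V_i$ is not unimodular or some $\sigma_i$ is ramified. Infinitely many square free $d'>0$ lie in the classes $d(V'_p)$ for $p\in S$ and have a prime factor outside $S$. Choose one such that, for both $i$, the character attached to $d(V_i)d'$ is not an exception in Lemma \ref{nonvan} for $\sigma_i$. These two characters are non-trivial.

For $p\notin S$ prime to $d'$, prescribe the Hasse invariant $1$. At the remaining primes outside $S$, choose Hasse invariants so that the product formula holds. This defines $V'$, of determinant $d'$. By Lemma \ref{suitable}(iii), it is suitable at every prime. Now (i) follows from (T4a) and Proposition \ref{transfer}.

For (ii), put $s=s_0$ in (\ref{Lid}). The arguments $s+s_0-i$ become $1,\dots,n-3$. The left hand side has a pole, while the Dirichlet $L$-functions on the right are finite. So $L^S(s,\sigma')$ has a pole at $s_0$, for $S$ large enough. We conclude by (T4b) and (\ref{onedist}).
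\end{pf}

\subsection{One-dimensional representations}

\begin{Lemma}\label{chars}
Let $\sigma$ be a relevant character over $\chi$. Then $E(\sigma)=0$, unless $n=3$ and $\chi$ is odd.
\end{Lemma}
\begin{pf}
Since $r(\det)=n>1$, no relevant character lies over $\chi=1$.

Let $n\ge4$. The Satake parameter of the trivial representation is $\{p^{s_0},p^{s_0-1},\dots,p^{-s_0}\}$, together with the Legendre symbol of $(-1)^{n/2}d(V)$ if $n$ is even. When $\chi(p)=-1$, the parameter of $\sigma_p$ is the negative of this multiset. By (\ref{satake}) it must contain $p^{s_0-1}$. So $n=4$, and $d(V)$ is a non-residue at almost every such $p$. By Dirichlet's theorem $\chi=\chi_{d(V)}$, which is even.

It remains to treat even $\chi\ne1$, with $n=3$, or with $n=4$ and $\chi=\chi_{d(V)}$. We have $\sigma=\xi_{V,V'}$ for some $V'$. Then $\sigma\xi=1$, so $E(\sigma)\subset A^0_{V'}$ by Proposition \ref{transfer}. If $E(\sigma)\ne0$, there is a relevant $\sigma'\subset\cA(V')$ of the type of $\sigma$. In both cases (\ref{Lid}) shows that $\sigma'_p$ is trivial for almost all $p$. By (T5), $\sigma'$ is a character over $1$. We have seen that this is impossible.
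\end{pf}

\begin{Lemma}\label{tau}
Let $n=3$. Let $\K$ be an imaginary quadratic field which does not split at any prime where $V$ is anisotropic.

{\rm(i)} There is exactly one relevant character $\nu\in\cA(V)$ over $\chi_\K$, and it is $1$-distinguished.

{\rm(ii)} If $\sigma\in\cA(V)$ is a character over an odd $\chi\ne\chi_\K$, then $E(\sigma)\subset A^0_{V'}$ for a space $V'$ with $\chi_\delta=\chi\chi_\K$.
\end{Lemma}
\begin{pf}
By the hypothesis and the Hasse--Minkowski theorem, $V$ contains a plane $K=(\K,c\cN)$. Put $\nu_p(r_x)=\chi_{\K,p}(cQ(x))$. Since $cQ(x)>0$ for rational $x\ne0$, the character $\nu$ lies in $\cA(V)$. It is trivial on $\OO(\hat K)$, so it is $1$-distinguished, and it is relevant by (\ref{onedist}). Any other character over $\chi_\K$ has some component $\nu_p\det$, and so is not relevant by (T2). This proves (i).

For (ii), the character $\sigma\nu$ lies over the even non-trivial character $\chi\chi_\K$. So it equals some $\xi_{V,V'}$. Then $\sigma\xi=\nu$, and Proposition \ref{transfer} applies.
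\end{pf}

\subsection{The two decisive propositions}

\begin{Proposition}\label{semisimple}
For every relevant $\sigma$, the module $E(\sigma)$ is zero or isomorphic to $\pi(\sigma)$.
\end{Proposition}
\begin{pf}
Assume $E(\sigma)\ne0$. It is enough to show that $E(\sigma)$ is semisimple under each $G_p$. For then the surjection from $\bigotimes'\Theta(\sigma_p)$ kills the maximal submodule of every factor. Semisimplicity is clear if $\Theta(\sigma_p)$ is irreducible, so suppose that it is not.

We first find $V'$ such that $E(\sigma)\subset A^0_{V'}$ and $\delta$ is not a square in $\Q_p$. If $n\ge4$, then $\sigma$ is not a character, by Lemma \ref{chars}. We apply Lemma \ref{global} with $\sigma_1=\sigma_2=\sigma$ and $p\in S$, choosing the local spaces by Lemma \ref{suitable}(i). If $n=3$, then $\sigma$ is a character over an odd $\chi$ with $\chi_p=1$, by Lemma \ref{irred}, (T5) and Lemma \ref{chars}. We apply Lemma \ref{tau}(ii) with a field $\K$ which does not split at $p$.

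Let $\sigma'\subset\cA(V')$ be relevant and of the type of $\sigma$. By Lemma \ref{irred} for $V$, the representation $\pi(\sigma'_p)$ is a constituent of some $I(\kappa_V|\cdot|^s)$ with $s$ real. By (\ref{kappa}), it is then not a constituent of any $I(\kappa_{V'}|\cdot|^{s'})$ with $s'$ real. By Lemma \ref{irred} for $V'$, the module $\Theta(\sigma'_p)$ is irreducible. So $E(\sigma')$ is semisimple under $G_p$. The module $E(\sigma)$ lies in a sum of such modules, and is therefore semisimple too.
\end{pf}

Thus $A^0_n$ is a semisimple $G$-module. For irreducible $\pi$, let $A^0_V(\pi)$ be the $\pi$-isotypic part of $A^0_V$. By (\ref{decomp}) and (T1), if it is non-zero then it is the sum of the $E(\sigma)$ over the copies of a single relevant $\sigma$, with $\pi(\sigma)=\pi$. It is then a quotient of $\mathrm{Hom}(\sigma,\cA(V))\otimes\pi$. Every irreducible submodule of this tensor product comes from one copy of $\sigma$, by Schur's lemma. Therefore
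\begin{equation}\label{inj}
\hbox{$\theta$ is injective on $A^0_V(\pi)$ if $\theta(E(\sigma))\ne0$ for every such copy.}
\end{equation}

\begin{Proposition}\label{directed}
Suppose that $A^0_{V_1}(\pi)$ and $A^0_{V_2}(\pi)$ are non-zero. Then both lie in some $A^0_{V'}(\pi)$ on which $\theta$ is injective.
\end{Proposition}
\begin{pf}
Choose $\sigma_i\subset\cA(V_i)$ with $E(\sigma_i)\cong\pi$, and put $d_i=d(V_i)$.

\medskip\noindent(i) {\em The case $n\ge4$.} By Lemma \ref{chars}, the $\sigma_i$ are not characters. First apply Lemma \ref{global} to the pair $(\sigma_1,\sigma_1)$, with $V'_p=V_{1,p}$ for $p\in S$. Its two parts together show that $\pi$ is realised on a non-zero space of cusp forms. So for some $t>0$, the coefficient of $q^t$ is a non-zero functional on $\pi$. Every $\pi_p$ then has a Whittaker functional of index $t$.

For each $p$ in a large set $S$, put
$$V'_p=\Hy\oplus\langle t,u_p,1,\dots,1\rangle .$$
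As $\Q_p^\times$ has at least four square classes, we can choose $u_p$ so that $d(V'_p)$ differs from both $d_1$ and $d_2$. By Lemma \ref{suitable}(ii), $V'_p$ is suitable for both $\sigma_{i,p}$. Now apply Lemma \ref{global} to $(\sigma_1,\sigma_2)$, and use (\ref{inj}).

\medskip\noindent(ii) {\em The case $n=3$, with $\sigma_1$ not a character.} By (\ref{satake}) and (T5), no $\sigma$ of this type is a character. Let $\Pi_i$ correspond to $\sigma_i$ as in (T6). Since $\prod_p\sigma_{1,p}(-1)=1$, the root number of $\Pi_1$ is $1$. So there is a $d'>0$ such that $\Pi'=\Pi_1\otimes\chi_{d_1d'}$ satisfies $L(\frac12,\Pi')\ne0$. By (\ref{satake}) and strong multiplicity one, $\Pi'=\Pi_2\otimes\chi_{d_2d'}$ as well.

We claim that $A^0_{V_i}(\pi)\subset A^0_{V'_i}$ for a space $V'_i$ of determinant $d'$. If $d_i=d'$, take $V'_i=V_i$. Otherwise define $\xi_p(r_x)=\varepsilon_p\,(Q(x),d_id')_p$, where the sign $\varepsilon_p$ is chosen so that $r(\sigma_{i,p}\xi_p)\le1$. By (T6), almost all the signs are $1$, and
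$$\prod_p\varepsilon_p=\prod_p(\sigma_{i,p}\xi_p)(-1)=\varepsilon(\tfrac12,\Pi')=1 .$$
So $\xi\in\cA(V_i)$, and $\xi=\xi_{V_i,V'_i}$ for some $V_i'$ of determinant $d'$. The local factors of $\Pi'$ have no pole at $\frac12$, so $L^S(\frac12,\sigma_i\xi)=L^S(\frac12,\Pi')\ne0$. The claim follows from (T4a) and Proposition \ref{transfer}.

Each $\pi_p$ now occurs for both $V'_1$ and $V'_2$, which have the same determinant. By (T2) they are the same space $V'$. Every $\sigma'\subset\cA(V')$ with $\pi(\sigma')=\pi$ has the partial $L$-function of $\Pi'$, and so is $1$-distinguished by (T4a). We conclude by (\ref{onedist}) and (\ref{inj}).

\medskip\noindent(iii) {\em The case $n=3$, with $\sigma_1$ a character.} Then both $\sigma_i$ are characters, over odd characters $\chi_i$. By (\ref{satake}), $\chi_1\chi_{d_1}=\chi_2\chi_{d_2}$. Let $S$ consist of $2$, the primes where $V_1$ or $V_2$ is anisotropic, and the primes where $\pi$ is ramified. Choose an imaginary quadratic field $\K$ which splits at no prime of $S$, with $\chi_\K\ne\chi_1,\chi_2$.

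By Lemma \ref{tau}(ii), $A^0_{V_i}(\pi)=E(\sigma_i)\subset A^0_{V'_i}$, where $d(V'_1)=d(V'_2)$. As before, $V'_1$ and $V'_2$ are one space $V'$. The representation $\sigma'\subset\cA(V')$ with $\pi(\sigma')=\pi$ is a character over $\chi_\K$, by (\ref{satake}) and (T5).

Suppose that $\K$ splits at a prime $p$ where $V'$ is anisotropic. Then $\sigma'_p$ is $1$ or $\det$, and it is $1$ because $\sigma'$ is relevant. So $\pi_p=R(V'_p)$, which is a Steinberg representation and is ramified. Thus $p\in S$, contrary to the choice of $\K$. Hence Lemma \ref{tau}(i) applies to $V'$, and $\sigma'$ is $1$-distinguished. We conclude again by (\ref{onedist}) and (\ref{inj}).
\end{pf}

\section{Theta identities and Virasoro identities}

\subsection{Proof of Theorem \ref{main}(i)}

Let $n\ge3$. By Proposition \ref{semisimple}, the kernel of $\theta$ on $A^0_n$ is the sum of its isotypic parts. An element of the $\pi$-isotypic part of $A_n^0$ lies in a finite sum of modules $A^0_V(\pi)$. By repeated use of Proposition \ref{directed}, it lies in one such module on which $\theta$ is injective. Hence $\theta$ is injective on $A_n^0$. This was already known for $n\le2$.

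If $P\in\cI$ and every $P_V$ gives a cusp form, then the image of $P$ in $A$ lies in $\bigoplus A_n^0$, and so is zero. Conversely, (S) vanishes in $B$, and (H) lies in the ideal $B^0$. So every element of the ideal which they generate maps into $B^0=\bigoplus M^0_V$. \hfill$\square$

\subsection{Proof of Theorem \ref{main}(ii)}

Consider the algebra $B/B^0=\bigoplus_VR(V)$. Let $\mathcal J_n$ be the kernel of the summation map from its part of degree $n$ to the functions on $G$. An element of $\cI$ of degree $n\ge3$ maps into $\mathcal J_n$. We show that $\mathcal J_n$ lies in the ideal generated by the images of (M). After subtracting multiples of (M) from the given element, we can then apply part (i).

We use the structure of the spaces $R(V_p)\subset I(\kappa_V|\cdot|^{s_0})$, for which see \cite[\S4]{Ku2}. If $n=3$, or if $n=4$ and the determinant is a square, the isotropic space gives the whole principal series. The anisotropic space then gives its irreducible Steinberg submodule. In all other cases with $n\ge3$, the principal series is irreducible. So if $V_p\not\cong V'_p$ have the same dimension and determinant, then one of $R(V_p)$, $R(V'_p)$ contains the other, and the smaller one is irreducible.

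Functions belonging to different determinants transform by different characters of the torus, and are linearly independent. So fix the determinant. For each $p$, choose a basis of the larger local module which contains a basis of the smaller one. For almost all $p$, let it also contain the spherical vector. Every $R(V)$ is then spanned by a subset of one tensor product basis. Hence $\mathcal J_n$ is spanned by the differences
$$(\Phi)_V-(\Phi)_{V'},\qquad\Phi\in R(V)\cap R(V')={\bigotimes_p}'\big(R(V_p)\cap R(V'_p)\big),$$
where $(\Phi)_V$ means $\Phi$ placed in the summand $R(V)$. For $n=3$, these are the images of (M).

Let $n\ge4$. A space of dimension at least four represents $1$. So $V=T\oplus U$ and $V'=T'\oplus U$, where $U=\langle1,\dots,1\rangle$ and $T,T'$ are ternary spaces of equal determinant. At every prime, the products $(R(T_p)\cap R(T'_p))\cdot R(U_p)$ span $R(V_p)\cap R(V'_p)$. This is clear if $T_p\cong T'_p$. Otherwise they span a non-zero submodule of an irreducible module. So each difference above lies in $\mathcal J_3\cdot R(U)$, as required.

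Finally, $R(T)\cap R(T')\ne0$ for any two ternary spaces of equal determinant. If they are not isometric, a non-zero element of this intersection gives a relation (M) outside $B^0$. By Lemma \ref{two}, all quadratic elements of $\cI$ map into the ideal $B^0$. So they do not generate $\cI$. \hfill$\square$

\medskip
Here is an explicit cubic identity which does not follow from quadratic ones. Let $r(m)$ and $s(m)$ count the integral representations of $m$ by $x^2+y^2+z^2$ and by $3x^2+4y^2+4yz+4z^2$. In terms of Hurwitz class numbers, $r(m)=12(H(4m)-2H(m))$ and $s(m)=6(H(9m)-3H(m))$; see \cite{Gr}. Hence
$$\sum_{m\ge0}\big(r(9m)-3r(m)\big)q^m=\sum_{m\ge0}\big(2s(4m)-4s(m)\big)q^m=-2+12q+8q^3+12q^4+\cdots .$$
The two sums belong to the non-isometric spaces $\langle1,1,1\rangle$ and $\langle1,3,3\rangle$, and they are not cusp forms.

\subsection{Identities between minimal characters}

Let $u,v\ge2$ be coprime. The characters of the minimal model $(u,v)$ are
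$$\chi^{u,v}_{r,s}=\eta^{-1}\big(\theta_{rv-su,uv}-\theta_{rv+su,uv}\big),\qquad 0<r<u,\quad0<s<v .$$
The unitary models have $v=u+1$. The model $(2,3)$ has the single character $1$, with numerator $\eta=\theta_{1,6}-\theta_{5,6}$.

\begin{Corollary}\label{vir}
Let $\chi_1,\dots,\chi_m$ be characters of any minimal models, with numerators $w_i=\eta\chi_i\in W$. Let $F$ be a polynomial of degree $n\ge2$ such that $F(\chi_1,\dots,\chi_m)=0$. Then, as an element of $\Sym^nW$,
$$\eta^nF(w_1/\eta,\dots,w_m/\eta)=\sum_jc_jR_jT_j .$$
Here the sum is finite, $c_j\in\C$, each $R_j$ is a relation {\rm(S)} or {\rm(H)}, and each $T_j$ is a product of $n-2$ functions $\theta_{\ell,k}$.
\end{Corollary}
\begin{pf}
The numerators of one model span a space which is stable under the modular group in weight $\frac12$. None of them has a constant term. So they are cusp forms, and lie in $M^0_{\langle uv\rangle}$. The left hand side therefore maps into the ideal $B^0$, and Theorem \ref{main}(i) applies.
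\end{pf}

The same proof covers every homogeneous identity in which each monomial has a factor $w_i(a\tau)$ or $\eta(a\tau)$ with $a\in\Q_{>0}$. After denominators are cleared, this includes all linear identities between eta quotients of equal weight. It also includes Ramanujan's forty identities for the Rogers--Ramanujan functions. Theorem \ref{main}(i) applies as well to any identity whose terms all belong to a single space. Examples are the equality of the theta series of two isospectral lattices in one genus, and the ternary relations caused by vanishing central $L$-values.

\section{Conclusions}

The ring generated by the theta functions $\theta_{\ell,k}$ of all levels has a presentation with relations of degrees two and three. The cubic relations serve only to match constant terms. On the ideal $B^0$, and so for minimal Virasoro characters, plane lattice rearrangements and the coincidences between Artin $L$-functions used in \cite{TW} account for every polynomial identity.

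Two limits of the result should be noted. First, the derivation of an identity passes through auxiliary quadratic fields, and we give no bound for their discriminants or for the levels involved. Second, the relations $R_j$ in Corollary \ref{vir} involve general functions $\theta_{\ell,k}$, as do the arguments of \cite{TW}. We do not know whether they can always be chosen to involve Virasoro numerators alone.

\end{document}
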